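\documentclass{amsart}
\usepackage{mathrsfs,amssymb}

\newtheorem{thmm}{Theorem}[section]
\newtheorem{corr}[thmm]{Corollary}
\newtheorem{propp}[thmm]{Proposition}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{term}{Terminology}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\mk}{\mathfrak}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Relative Kazhdan Property via negative moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

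\begin{abstract}
Cornulier determined the subsets with relative Property~(T) in
connected Lie groups and in linear algebraic groups over local fields
of characteristic zero. We give a short proof of his theorem.
Invariant measures on projective spaces and the theory of central
extensions are both replaced by a single estimate, which comes from
the local integrability of a small negative power of a polynomial in
one variable. The resulting Kazhdan constants do not depend on the
radical.
\end{abstract}

\maketitle

\section{Introduction}

Relative Property~(T) goes back to the use of the pair
$(\SL_2(\R)\ltimes\R^2,\R^2)$ in Kazhdan's work \cite{K}. Cornulier
\cite{Cor} defined it for an arbitrary subset $X$ of a locally compact
group $G$: the pair $(G,X)$ has \emph{relative Property~(T)} if any
net of continuous normalized positive definite functions tending to
$1$ locally uniformly on $G$ must tend to $1$ uniformly on $X$. At the
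other extreme, $G$ is \emph{Haagerup} if some such net consists of
functions vanishing at infinity.

The main theorem of \cite{Cor} describes these subsets when $G$ is a
connected Lie group, or a linear algebraic group over a local field
$\K$ of characteristic zero. In both settings, write $R$ for the
radical and $S$ for a Levi factor. Let $S_{nc}$ be the product of the
noncompact (resp.\ $\K$-isotropic) simple factors of $S$, and $S_{nh}$
the product of those among them that have Property~(T) (resp.\ whose
group of $\K$-points does). The \emph{T-radical} $R_T$ is
$\overline{S_{nh}[S_{nc},R]}$ in the Lie case and $S_{nh}[S_{nc},R]$
in the algebraic case.

\begin{thmm}[Cornulier; see Theorems \ref{thm:alg} and \ref{thm:lie}]
\label{thm:main}
If $G$ is a connected Lie group, then $(G,R_T)$ has relative
Property~(T), the subgroup $R_T$ is characteristic, and $G/R_T$ is
Haagerup. If $G$ is a linear algebraic $\K$-group, then
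$(G(\K),R_T(\K))$ has relative Property~(T), the subgroup $R_T$ is
$\K$-characteristic, and $G(\K)/R_T(\K)$ is Haagerup.
\end{thmm}

\begin{corr}[see Lemma \ref{lem:subsets}]\label{cor:main}
A subset of $G$ (resp.\ of $G(\K)$) has relative Property~(T) exactly
when its image in $G/R_T$ (resp.\ in $G(\K)/R_T(\K)$) is relatively
compact.
\end{corr}

The Haagerup Property of the quotient is read off from \cite{CCJJV},
here as in \cite{Cor}, and the factors of $S_{nh}$ have Property~(T)
by definition. The substance of the theorem is relative Property~(T)
for the nilpotent group $[S_{nc},R]$.

In \cite{Cor} this is obtained by an induction resting on two separate
theories. Abelian normal subgroups are treated by the criterion of
Burger and Shalom \cite{Bur,Sha}, combined with Furstenberg's lemma on
invariant measures on projective spaces \cite{Fur}. Central extensions
are treated by the tensor product argument of Serre and S.~P.~Wang
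\cite{Wang}, which needs a reduction to irreducible representations,
proved with direct integrals. Raja \cite{Raja} follows the same plan.
Chatterji, Morris and Shah \cite{CMS} use a fibered tensor product to
reduce arbitrary nilpotent normal subgroups to abelian ones (see also
\cite{DV}); the abelian case is then a separate input.

We use neither theory. Instead we prove the following directly.

\begin{propp}[see Proposition \ref{prop:gap}]\label{prop:intro}
There is a finitely supported probability measure $\nu$ on $\SL_2(\K)$
with the following property. Let $N$ be the group of $\K$-points of a
unipotent group on which $\SL_2$ acts algebraically, with
$[\SL_2(\K),N]=N$. Then $\|\pi(\nu)\|\le 1/2$ for every unitary
representation $\pi$ of $\SL_2(\K)\ltimes N$ without nonzero
$N$-invariant vectors.
\end{propp}

Here is the idea. Take a highest weight vector $Y$ in the Lie algebra
of $N$, and measure a vector $\xi$ by a negative moment of its
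spectral measure for the one-parameter group $\exp(\K Y)$. Averaging
over conjugates of $Y$ shows that this moment is finite for a dense
set of $\xi$. The moment is homogeneous in $Y$, and this forces the
coefficient of $\xi$ to decay like a power along $\SL_2(\K)$. Hence
$\langle\pi(\nu)^n\xi,\xi\rangle=O(2^{-n})$. The implied constant
depends on $\xi$, but this is harmless because $\pi(\nu)$ is
self-adjoint.

Several ingredients are borrowed. Bounding coefficients by means of
the spectral measure of an abelian subgroup is a classical method
\cite{HM,HT}; Z.~J.~Wang \cite{ZWang} carries it out for semidirect
products with vector groups. Lemma \ref{lem:walk} is an instance of
the contraction inequality used by Eskin and Margulis \cite{EM}.
Computing an operator norm from the coefficients of a dense set of
vectors is a device from \cite{CHH}. Finally, the two cases in the
proof of Lemma \ref{lem:choice} are the familiar abelian and
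Heisenberg cases of \cite{CDSW,CorJLT,Cor}. Our point is that one
elementary estimate covers both cases, over all the fields at once.

Section \ref{sec:gap} proves Proposition \ref{prop:intro}. Section
\ref{sec:groups} deduces Theorem \ref{thm:main} and Corollary
\ref{cor:main} by standard structure theory.

\section{Relative Property~(T) for actions of $\SL_2$}\label{sec:gap}

\begin{term}
Morphisms and unitary representations are continuous, and we often
write $g\xi$ for $\pi(g)\xi$. Lie algebras are finite-dimensional. The
field $\K$ and its algebraic closure carry the absolute value
extending the usual one of $\R$ or $\mathbf{Q}_p$. We let
$D=\{s\in\K:|s|\le1\}$, and normalize Haar measure so that $D$ has
mass $1$. Discs of radius $\eps\le1$ have measure $O(\eps)$, so
$|s|^{-1/2}$ is locally integrable on $\K$.

We give $\K^2$ the Euclidean norm if $\K=\R$ or $\C$, and the maximum
norm otherwise, and put $e_1=(1,0)$. The isometries in $\SL_2(\K)$
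form a compact group $K$, which is transitive on the unit sphere. The
letter $L$ stands for $\SL_2(\K)$; when $\K=\R$ it may also stand for
the universal covering group. In all cases $L$ acts on $\K^2$, and its
Lie algebra is $\mk{l}=\mk{sl}_2(\K)$.
\end{term}

\subsection{Two elementary inequalities}

For a polynomial $p$, let $\|p\|$ be the sum of the absolute values of
its coefficients.

\begin{lem}\label{lem:poly}
For $m\ge1$, there is a constant $C_m$ such that every nonzero
$p\in\K[s]$ of degree at most $m$ satisfies
\[\int_D|p(s)|^{-1/(2m)}\,ds\le C_m\|p\|^{-1/(2m)}.\]
\end{lem}
\begin{proof}
Write $p(s)=c\prod_i(s-z_i)$ over the algebraic closure, so that
$\|p\|\le|c|\prod_i(1+|z_i|)$. Let $s_i$ be a point of $D$ nearest to
$z_i$. For $s\in D$ we have $|s-s_i|\le2|s-z_i|$ and
$1+|z_i|\le2+|s-z_i|$. As there are at most $m$ roots,
\[\Big(\frac{\|p\|}{|p(s)|}\Big)^{1/(2m)}
\le\prod_i\Big(1+\frac4{|s-s_i|}\Big)^{1/(2m)}
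\le1+\sum_i\Big(1+\frac4{|s-s_i|}\Big)^{1/2}.\]
The integral over $D$ of the right-hand side is bounded independently
of the $s_i$.
\end{proof}

\begin{lem}\label{lem:walk}
There is a finitely supported symmetric probability measure $\nu$ on
$L$ such that, for every nonzero $v\in\K^2$,
\[\int_L\|gv\|^{-1/4}\,d\nu(g)\le\tfrac12\|v\|^{-1/4}.\]
\end{lem}
\begin{proof}
By homogeneity it is enough to consider $\|v\|=1$. Let $dw$ be the
uniform probability measure on the unit sphere, and
$a=\mathrm{diag}(r,r^{-1})$. Keeping only the expanded coordinate, we
get
\[\int_K\|ka^{\pm1}k^{-1}v\|^{-1/4}\,dk
=\int\|a^{\pm1}w\|^{-1/4}\,dw\le|r|^{-1/4}\int|w_1|^{-1/4}\,dw.\]
The last integral is finite, since $\{|w_1|\le\eps\}$ has measure
$O(\eps)$. Fix $r$ so that the right-hand side is at most $1/3$. The
first integrand is uniformly continuous in $(k,v)$, so we can replace
$dk$ by a finitely supported probability measure and keep the bound
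$1/2$ for all unit vectors $v$. Let $\nu$ be the resulting law of
$ka^{\pm1}k^{-1}$, the two signs being equally likely. If $L$ is the
universal covering, lift the atoms and symmetrize.
\end{proof}

We fix this measure $\nu$ from now on.

\subsection{Choice of a highest weight vector}

In the rest of this section, $\n$ is a nilpotent Lie algebra over
$\K$ on which $\mk{l}$ acts by derivations, and we assume that
\begin{equation}\label{eq:gen}
[\mk{l},\n]\text{ generates the Lie algebra }\n.
\end{equation}
Let $N=\exp\n$ be the group defined by the Campbell--Hausdorff
formula. The action of $\mk{l}$ integrates to an algebraic action of
$\SL_2(\K)$. We put $G=L\ltimes N$ and $\g=\mk{l}\ltimes\n$. A
\emph{highest weight vector of weight $m$} is a nonzero $Y\in\n$ such
that $\Ad(b)Y=t^mY$ whenever $b\in L$ and $be_1=te_1$.

\begin{lem}\label{lem:choice}
If $\n\ne0$, there are a highest weight vector $Y$ of some weight
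$m\ge1$ and a one-parameter subgroup $(u_s)_{s\in\K}$ of $G$ such that
\begin{itemize}
\item[(1)] $\Ad(u_s)Y$ is a polynomial in $s$ of degree at most $m$;
\item[(2)] its values span an abelian subalgebra $\mk{a}\subset\n$,
which contains a nonzero ideal $\mk{m}$ of $\g$.
\end{itemize}
\end{lem}
\begin{proof}
Let $\mk{c}$ be the last term of the descending central series of $\n$
on which $\mk{l}$ acts nontrivially, and take a highest weight vector
$Y\in\mk{c}$ of weight $m\ge1$. The centralizer in $\g$ of the ideal
$[\n,\mk{c}]$ is an ideal containing $\mk{l}$, so it equals $\g$ by
\eqref{eq:gen}. Thus $[\n,Y]$ is central in $\g$.

If $Z=[F,Y]\ne0$ for some $F\in\n$, take $u_s=\exp(sF)$. Then
$\Ad(u_s)Y=Y+sZ$, and $\mk{m}=\K Z$ works. Otherwise $Y$ is central in
$\n$, and we take for $(u_s)$ the lower unipotent subgroup of $L$.
Then $\mk{a}$ is the irreducible $\mk{l}$-module of dimension $m+1$
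generated by $Y$. It is central in $\n$, so $\mk{m}=\mk{a}$ works.
\end{proof}

\subsection{Negative moments}

Let $(\pi,\HH)$ be a unitary representation of $G$, and fix a
nontrivial character $\psi$ of $\K$. By the spectral theorem
\cite[Theorem D.3.1]{BHV}, each abelian subalgebra $\mk{b}\subset\n$
has a unique projection-valued measure $E_{\mk{b}}$ on the dual space
$\mk{b}^*$ such that
\[\pi(\exp A)=\int_{\mk{b}^*}\psi(\chi(A))\,dE_{\mk{b}}(\chi)
\qquad(A\in\mk{b}).\]
Write $\mu_{\mk{b},\xi}=\langle E_{\mk{b}}(\cdot)\xi,\xi\rangle$.
Similarly, for $A\in\n$, the representation $t\mapsto\pi(\exp tA)$
defines measures $E_A$ and $\mu_{A,\xi}$ on $\K$. Given $\alpha>0$,
set
\[q(A,\xi)=\int_\K|\tau|^{-\alpha}\,d\mu_{A,\xi}(\tau)\in[0,\infty],\]
where $0^{-\alpha}=\infty$. Uniqueness of spectral measures gives, for
$g\in G$ and $t\in\K^*$,
\begin{gather}
q(A,g^{-1}\xi)=q(\Ad(g)A,\xi),\qquad
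q(tA,\xi)=|t|^{-\alpha}q(A,\xi),\label{eq:hom}\\
q(A,\xi)=\int_{\mk{b}^*}|\chi(A)|^{-\alpha}\,d\mu_{\mk{b},\xi}(\chi)
\quad\text{if }A\in\mk{b}.\label{eq:joint}
\end{gather}
Truncating $|\tau|^{-\alpha}$ shows that $q(A,\cdot)$ is an increasing
limit of continuous nonnegative quadratic forms. In particular it is
lower semicontinuous and satisfies Jensen's inequality.

\begin{lem}\label{lem:decay}
In the notation of Lemma \ref{lem:choice}, suppose that
$M=\exp\mk{m}$ fixes no nonzero vector of $\HH$. Then, for each $\xi$
in a dense subset of $\HH$, there is a constant $C_\xi$ such that
\[|\langle g\xi,\xi\rangle|\le C_\xi\|ge_1\|^{-1/4}\qquad(g\in L).\]
\end{lem}
\begin{proof}
Take $\alpha=1/(2m)$, and let $dg$ be a left Haar measure on $G$. By
hypothesis $E_{\mk{m}}(\{0\})=0$, so the vectors $\eta$ such that
$0$ is not in the support of $\mu_{\mk{m},\eta}$ are dense. Fix such
a vector.

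\smallskip
a) \emph{The function $Q(g)=q(Y,g\eta)$ is locally integrable on $G$.}
Let $\Omega\subset G$ be compact, and let $\Omega'$ be the compact set
$\bigcup_{s\in D}u_s\Omega$. As $\mk{m}$ is an ideal,
$\mu_{\mk{m},g\eta}$ is the image of $\mu_{\mk{m},\eta}$ under
$\chi\mapsto\chi\circ\Ad(g^{-1})$. So the measures
$\mu_{\mk{m},g\eta}$, for $g\in\Omega'$, vanish on a common
neighbourhood of $0$. They are the images of the measures
$\mu_{\mk{a},g\eta}$ under the restriction $\mk{a}^*\to\mk{m}^*$, so
the latter also vanish on a common neighbourhood $V$ of $0$.

For $\chi\in\mk{a}^*$, consider the polynomial
$p_\chi(s)=\chi(\Ad(u_s)Y)$, of degree at most $m$. The linear map
$\chi\mapsto p_\chi$ is injective by the definition of $\mk{a}$, so
there is $c>0$ such that $\|p_\chi\|\ge c$ for $\chi\notin V$. By
\eqref{eq:hom}, \eqref{eq:joint} and Lemma \ref{lem:poly}, for
$g\in\Omega'$ we have
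\[\int_DQ(u_s^{-1}g)\,ds
=\int_{\mk{a}^*}\int_D|p_\chi(s)|^{-\alpha}\,ds\,
d\mu_{\mk{a},g\eta}(\chi)\le C_mc^{-\alpha}\|\eta\|^2.\]
Left invariance of $dg$ and Tonelli's theorem now give
\[\int_\Omega Q(g)\,dg=\int_D\int_{u_s\Omega}Q(u_s^{-1}g)\,dg\,ds
\le\int_{\Omega'}\int_DQ(u_s^{-1}g)\,ds\,dg<\infty.\]

\smallskip
b) \emph{Smoothing.} Let $\xi=\int_Gf(g)\,g\eta\,dg$, where $f$ is a
compactly supported probability density, smooth if $\K$ is archimedean
and locally constant otherwise. As $\eta$ and $f$ vary, these vectors
are dense in $\HH$. By Jensen's inequality,
\[q(Y,h\xi)\le\int_Gf(g)Q(hg)\,dg
\le\|f\|_\infty\int_{h\,\mathrm{supp}(f)}Q(g)\,dg.\]
So, by a), $q(Y,h\xi)$ is bounded when $h$ ranges over a compact
subset of $G$. Moreover
\[B=\int_\K|\tau|^{\alpha}\,d\mu_{Y,\xi}(\tau)<\infty.\]
Indeed, in the archimedean case $t\mapsto\exp(tY)\xi$ is smooth, so
$\mu_{Y,\xi}$ has a finite second moment. Otherwise this map is
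locally constant, so $\mu_{Y,\xi}$ has compact support.

\smallskip
c) \emph{Homogeneity.} Given $g\in L$, write $ge_1=t\,ke_1$, where
$|t|=\|ge_1\|$ and $k$ belongs to a fixed compact subset of $L$
mapping onto $K$. Then $\Ad(g)Y=t^m\Ad(k)Y$, and \eqref{eq:hom} yields
\[q(Y,g^{-1}\xi)=\|ge_1\|^{-1/2}\,q(Y,k^{-1}\xi).\]
The last factor is bounded independently of $g$, by b). We conclude by
the Cauchy--Schwarz inequality for $E_Y$, applied to
$1=|\tau|^{\alpha/2}|\tau|^{-\alpha/2}$:
\[|\langle g\xi,\xi\rangle|^2=|\langle\xi,g^{-1}\xi\rangle|^2
\le B\,q(Y,g^{-1}\xi).\qedhere\]
\end{proof}

\begin{prop}\label{prop:gap}
Let $(\pi,\HH)$ be a unitary representation of $G=L\ltimes N$.
\begin{itemize}
\item[(1)] If $N$ fixes no nonzero vector, then $\|\pi(\nu)\|\le1/2$.
\item[(2)] In general, for all $\xi\in\HH$ and $x\in N$,
\[\|x\xi-\xi\|\le4\max_{g\in\mathrm{supp}(\nu)}\|g\xi-\xi\|.\]
\end{itemize}
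\end{prop}
\begin{proof}
(1) We use induction on $\dim\n$. If $\n=0$, then $\HH=0$. Otherwise
let $M=\exp\mk{m}$ be the normal subgroup given by Lemma
\ref{lem:choice}. Condition \eqref{eq:gen} passes to $\n/\mk{m}$, so
the induction hypothesis applies to the subrepresentation $\HH^M$ of
$M$-fixed vectors. For a dense set of $\xi$ in its orthogonal
complement, Lemma \ref{lem:decay} and $n$ applications of Lemma
\ref{lem:walk} give
\[|\langle\pi(\nu)^n\xi,\xi\rangle|
\le C_\xi\int_L\|ge_1\|^{-1/4}\,d\nu^{*n}(g)\le C_\xi2^{-n}.\]
The operator $\pi(\nu)$ is self-adjoint. Letting $n\to\infty$ through
even values, we see that its spectral measure at $\xi$ is carried by
$[-1/2,1/2]$. Hence $\|\pi(\nu)\xi\|\le\|\xi\|/2$, and this extends by
density to all of $(\HH^M)^\perp$.

(2) Let $\xi'$ be the projection of $\xi$ on $(\HH^N)^\perp$. By (1),
\[\|x\xi-\xi\|\le2\|\xi'\|\le4\|\pi(\nu)\xi'-\xi'\|
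\le4\|\pi(\nu)\xi-\xi\|.\qedhere\]
\end{proof}

\section{The T-radical of Lie groups and algebraic groups}
\label{sec:groups}

\subsection{Preliminaries}\label{subs:prelim}

A continuous normalized positive definite function on a locally
compact group $G$ has the form $\varphi(g)=\langle g\xi,\xi\rangle$,
with $\xi$ a unit vector in a unitary representation. The function
$\delta(g)=\|g\xi-\xi\|$ is continuous and satisfies
\[\delta(gh)\le\delta(g)+\delta(h),\qquad
\delta^2/2\le|1-\varphi|\le\delta.\]
So the class of subsets with relative Property~(T), which contains the
compact ones, is stable under taking subsets, closures, finite
products, and images by morphisms. If $G$ has Property~(T), then
$(G,G)$ has relative Property~(T), because almost invariant vectors
are close to invariant ones \cite[Proposition 1.1.9]{BHV}.

The following observation from \cite{Cor} shows that Theorem
\ref{thm:main} implies Corollary \ref{cor:main}.

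\begin{lem}\label{lem:subsets}
Suppose that $T\subset G$ is a closed normal subgroup with relative
Property~(T) and Haagerup quotient. Then the subsets of $G$ with
relative Property~(T) are those whose image in $G/T$ is relatively
compact.
\end{lem}
\begin{proof}
If the image of $X$ is relatively compact, then $X\subset\Omega T$ for
some compact $\Omega$, and the remarks above apply. Conversely, if $X$
has relative Property~(T), then so does its image. Hence some function
on $G/T$ vanishing at infinity has modulus at least $1/2$ on this
image.
\end{proof}

Now let $G$ be a connected Lie group (and then $\K=\R$) or a linear
algebraic $\K$-group, with Lie algebra $\g=\mk{s}\ltimes\mk{r}$. For a
semisimple subalgebra $\mk{h}\subset\mk{s}$, let $\n(\mk{h})$ be the
subalgebra generated by $[\mk{h},\mk{r}]$.

\begin{lem}\label{lem:ideal}
The subalgebra $\n(\mk{h})$ is a nilpotent ideal of $\mk{r}$, and it
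is generated by $[\mk{h},\n(\mk{h})]$.
\end{lem}
\begin{proof}
It lies in $[\g,\mk{r}]$, which is nilpotent. By complete
reducibility, the subspace $W=[\mk{h},\mk{r}]$ satisfies
$[\mk{h},W]=W$ and $\mk{r}=W\oplus\mk{r}^{\mk{h}}$, where
$\mk{r}^{\mk{h}}$ is the centralizer of $\mk{h}$ in $\mk{r}$. The
first equality gives the generation statement. Since
$[\mk{r}^{\mk{h}},W]\subset W$, both summands in the second one
normalize $\n(\mk{h})$.
\end{proof}

In particular $\n=\n(\mk{s}_{nc})$, being normalized by $\mk{s}$, is
an ideal of $\g$. It is the smallest ideal of $\mk{s}_{nc}+\mk{r}$
containing $[\mk{s}_{nc},\mk{r}]$, that is, the Lie algebra of the
connected group $[S_{nc},R]$. This group is nilpotent, and in the
algebraic case it is unipotent. So the exponential map of $G$ sends
$\n$ onto $[S_{nc},R]$, resp.\ onto $[S_{nc},R](\K)$.

\begin{prop}\label{prop:nil}
There are a finite set $\Sigma\subset S_{nc}$ and an integer
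$d\le\dim S_{nc}$ such that, for every vector $\xi$ in every unitary
representation of $G$,
\[\sup_{x\in[S_{nc},R]}\|x\xi-\xi\|
\le4d\,\max_{g\in\Sigma}\|g\xi-\xi\|.\]
In particular, $(G,[S_{nc},R])$ has relative Property~(T). In the
algebraic case, each group is to be replaced by its group of
$\K$-points.
\end{prop}
\begin{proof}
By the Jacobson--Morozov theorem, each simple factor of $\mk{s}_{nc}$
contains a copy of $\mk{sl}_2(\K)$. The span of all copies is
invariant under automorphisms, hence is an ideal, hence is all of
$\mk{s}_{nc}$. Choose copies $\mk{l}_1,\dots,\mk{l}_d$ spanning
$\mk{s}_{nc}$, with $d\le\dim S_{nc}$, and put $\n_i=\n(\mk{l}_i)$.
These are ideals of $\n$ whose sum contains $[\mk{s}_{nc},\mk{r}]$, so
their sum is $\n$. The Campbell--Hausdorff formula then gives
\[\exp\n=\exp\n_1\cdots\exp\n_d.\]
The inclusion $\mk{l}_i\ltimes\n_i\subset\g$ integrates to a morphism
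$\rho_i$ from $L\ltimes\exp\n_i$ to $G$, resp.\ to $G(\K)$. Here $L$
is the universal covering of $\SL_2(\R)$ in the Lie case, and
$\SL_2(\K)$ in the algebraic case. Condition \eqref{eq:gen} holds for
$\n_i$ by Lemma \ref{lem:ideal}. Take
$\Sigma=\{1\}\cup\bigcup_i\rho_i(\mathrm{supp}(\nu))$, apply
Proposition \ref{prop:gap}(2) to each $\pi\circ\rho_i$, and add the
$d$ inequalities.
\end{proof}

\begin{rem}
That a finite set suffices is the \emph{strong} relative Property~(T)
of Shalom \cite{Sha}, known in this situation by
\cite[Remark 3.3.7]{Cor}; see also \cite{Raja}. The proof above shows
in addition that $\Sigma$ and $d$ can be chosen in terms of $S_{nc}$
alone, independently of $R$.
\end{rem}

\begin{lem}\label{lem:char}
The subgroup $R_T$ is preserved by all automorphisms (resp.\
$\K$-automorphisms) of $G$.
\end{lem}
\begin{proof}
The Lie algebra $\mk{t}=\mk{s}_{nh}+\n$ of the connected group
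$S_{nh}[S_{nc},R]$ is an ideal of $\g$, because
$[\mk{s}_{nh},\mk{r}]\subset\n$. By Malcev's theorem, any two Levi
subalgebras are conjugate under some $e^{\ad A}$ with
$A\in[\g,\mk{r}]$, and such an automorphism preserves ideals. So
$\mk{t}$ does not depend on the choice of $S$, and neither does $R_T$.
\end{proof}

\subsection{Algebraic groups}

We use two standard facts. First, a $\K$-isogeny induces on
$\K$-points an open morphism with finite kernel and image of finite
index \cite{BS}. Second, amenable groups are Haagerup, as are groups
acting properly and isometrically on a tree or on a real or complex
hyperbolic space; and the Haagerup Property passes to finite products,
closed subgroups, overgroups of finite index and quotients by finite
normal subgroups \cite[Chaps.~1 and 6]{CCJJV}.

\begin{thm}\label{thm:alg}
Let $G$ be a linear algebraic $\K$-group. Then $(G(\K),R_T(\K))$ has
relative Property~(T), and $G(\K)/R_T(\K)$ is Haagerup.
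\end{thm}
\begin{proof}
The intersection of $S_{nh}$ and $[S_{nc},R]$ is finite and unipotent,
hence trivial. Therefore $R_T(\K)=S_{nh}(\K)\,[S_{nc},R](\K)$. By the
first fact, $S_{nh}(\K)$ is the product of a finite set and of
finitely many subgroups with Property~(T). The first assertion thus
follows from Proposition \ref{prop:nil} and stability under products.

For the second we argue as in \cite{Cor}. We may assume that $G$ is
connected. Then $H=G/R_T$ is an almost direct product of the image of
$S_cR$, where $S_c$ is the anisotropic part of $S$, and of isotropic
simple groups without Property~(T). The $\K$-points of the first
factor form an amenable group. Those of each remaining factor act
properly on a tree or on a real or complex hyperbolic space, by the
classification of simple groups with Property~(T)
\cite[\S\S1.6 and 3.5]{BHV}. By the two facts, $H(\K)$ is Haagerup,
and so is its open subgroup $G(\K)/R_T(\K)$.
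\end{proof}

\subsection{Connected Lie groups}

We quote from \cite[Chap.~4]{CCJJV} that a connected Lie group is
Haagerup if it is locally isomorphic to a direct product of an
amenable Lie group and of groups of the form $\SO(n,1)$ or $\SU(n,1)$.

\begin{thm}\label{thm:lie}
Let $G$ be a connected Lie group. Then $(G,R_T)$ has relative
Property~(T), and $G/R_T$ is Haagerup.
\end{thm}
\begin{proof}
The subgroup $R_T$ is the closure of the product of $[S_{nc},R]$ and
of finitely many images of groups with Property~(T). So the first
assertion follows from Proposition \ref{prop:nil} and the remarks
opening \S\ref{subs:prelim}.

In the Lie algebra of $G/R_T$, the image of $\mk{s}_{nc}$ commutes
with that of $\mk{s}_c+\mk{r}$, where $\mk{s}_c$ is the sum of the
compact factors of $\mk{s}$. The first image is semisimple, so the two
form a direct product. The second is the Lie algebra of an amenable
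group. The simple factors of the first come from factors of $S_{nc}$
without Property~(T), so they are of the form $\mk{so}(n,1)$ or
$\mk{su}(n,1)$ \cite[\S3.5]{BHV}. The result just quoted applies.
\end{proof}

Together with Lemma \ref{lem:char}, these two theorems prove Theorem
\ref{thm:main}.

\end{document}
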